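# Brownian Motion of Dissipative Soliton Pairs: From the Ginzburg-Landau Equation to Hidden Markov Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albers, Cisternas, and Radons concluded from simulations that the jumps of dissipative solitons follow Hidden Markov Models, whose parameters they fitted to data. We derive such a description from a field equation, the complex Ginzburg-Landau equation with cubic, quintic, and septic terms. For open sets of coefficients and initial conditions, a bound pair of solitons has a Lorenz attractor, and its rescaled position converges to Brownian motion with zero drift and positive diffusion coefficient. The jump directions approach an explicit family of stochastic processes. This family contains a dense set of finite Hidden Markov Models with computable transition probabilities, as well as members that have no finite-state description. The derivation uses a published computer-assisted result on the Shimizu-Morioka system and no new numerics. For the equation without the septic term, we obtain only a sufficient criterion.

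## I. Introduction

Deterministic diffusion is well understood for expanding interval maps, where Markov partitions turn the dynamics into a stochastic process [1]. For partial differential equations, most of the evidence is numerical. Exploding solitons of the cubic-quintic complex Ginzburg-Landau (CGL) equation perform random walks [2]. Albers, Cisternas, and Radons [3] modeled their jumps by Markov and Hidden Markov Models (HMMs) with two or four states, at four values of the linear loss. Their central conclusion is that an infinite-dimensional deterministic system reduces to a probabilistic machine with finitely many states. That conclusion was not derived from the equation.

It is known that sufficiently chaotic shape dynamics makes a pattern diffuse [4], and diffusion driven by the Lorenz equations has been studied in particle models [5]. In these works the chaos is assumed or belongs to a reduced model. Lorenz equations have also been obtained formally for nearly homogeneous CGL waves [6].

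The closest rigorous result that we know is due to Turaev and Zelik [7]. They construct chaotic, randomly walking soliton pairs from a triple zero eigenvalue, a strategy that we adopt. Their equation has a term that breaks the phase symmetry, and their orbits form a hyperbolic set that is not shown to attract. Chaotic motion of fronts in multicomponent reaction-diffusion systems is treated in [8].

Here we keep all symmetries of the CGL equation and determine the statistics of typical solutions in an open set. The usual interaction equations for two solitons are planar and cannot be chaotic [9]. We go beyond them by placing the solitons near a fold and retaining the retardation of their tails.

Section II introduces the equation and three conditions on a single soliton. Section III defines the stochastic models, and Sec. IV collects the results that we quote. The theorem is stated and proved in Sec. V, followed by a discussion and a summary in Secs. VI and VII. Two calculations are deferred to the appendices.

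## II. The cubic-quintic-septic complex Ginzburg-Landau equation

On the real line, we consider
$$\partial_tA=D\partial_x^2A+\mu A+F(|A|^2)A,\qquad F(n)=\beta n+\gamma n^2+\zeta n^3, \tag{1}$$
with $\mu<0$, complex $D,\beta,\gamma,\zeta$, and $D_r>0$. Subscripts $r$ and $i$ denote real and imaginary parts. The equation of Ref. [3] has $\zeta=0$.

A soliton is a solution $e^{i\Omega t}U(x)$ with $U$ even and
$$U\sim c\,e^{-\lambda x}\quad(x\to\infty),\qquad \lambda=\alpha+i\omega=\sqrt{(i\Omega-\mu)/D},\quad\alpha>0. \tag{2}$$
Let $L$ be the real-linear linearization about $U$ in the rotating frame. Its kernel contains $iU$ and $U'$. Our first condition places the soliton at a fold and excludes other instabilities.

**(C1)** The spectrum of $L$ in $\mathrm{Re}\,s\ge0$ consists of the eigenvalue $s=0$. It is simple on odd functions and forms one Jordan block of size two on even functions. Moreover, $U$ is not in the range of $L$.

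By the implicit function theorem, the soliton then continues analytically in $\Omega$ and in the other coefficients $p$, with $\mu=M(\Omega,p)$. For small $s$, there are likewise an even function $w_s$ and a scalar $\Gamma(s)$ such that
$$(L-s)w_s+\Gamma(s)U=0,\quad w_s=iU+s\,\partial_\Omega U+O(s^2),\quad \Gamma=M_\Omega s+Ns^2+O(s^3). \tag{3}$$
At the fold, $M_\Omega=0$ and $N\neq0$.

Let $W_\nu$ and $W_v$ be solutions of $LW_\nu=-U$ and $LW_v=-U'$ that decay at $-\infty$. At $+\infty$, they grow like $c\,k_\nu e^{\lambda x}$ and $c\,k_ve^{\lambda x}$. We define real quantities $q,\kappa,\Theta$ by
$$k_v/k_\nu=q+i\kappa,\qquad \Theta=\mathrm{Re}\,[(\alpha+2i\omega)D\lambda]. \tag{4}$$

**(C2)** At the fold, $q=\Theta=0$, while $k_\nu$, $\kappa$, and $M_{\Omega\Omega}$ are nonzero. The Jacobian of $(M_\Omega,q,\Theta)$ with respect to $\Omega$ and two of the real coefficients is invertible.

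**(C3)** At the fold, $\omega\,N\,q_\Omega\,\mathrm{Im}(D\lambda)>0$.

Appendix B shows that all three conditions hold for
$$D=i+\varepsilon d,\quad \beta=2i+\varepsilon\left(b-\tfrac32\right),\quad \gamma=-3iKg+\tfrac{15}{4}\varepsilon,\quad \zeta=4ig-\tfrac{35}{16}\varepsilon. \tag{5}$$
Here $K$ is a large constant, $g>0$ is small, and $\varepsilon>0$ is small depending on $g$. The numbers $b$ and $d$ are fixed by the conditions. To leading order, $d=8g/525$ and $\mu=-\varepsilon d/3$.

## III. Hidden Markov Models

The jump directions will be governed by the maps
$$f_\sigma(u)=\sigma u-\mathrm{sign}\,u,\qquad |u|\le1,\quad\sqrt2<\sigma\le2. \tag{6}$$
Each has a unique invariant probability measure equivalent to Lebesgue measure. It is also the unique measure of maximal entropy, and this entropy is $\ln\sigma$ [10]. We write $\mathbb P_\sigma$ for the corresponding law of the signs $S_j=\mathrm{sign}f_\sigma^j(u)$. The signs determine the point:
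$$u=\sum_{j\ge0}S_j\,\sigma^{-j-1}. \tag{7}$$

Suppose that the orbit of $1$ is finite or ends at $0$. Together with $0$ and its mirror image, it cuts $[-1,1]$ into intervals $I_j$ that form a Markov partition. Since the slope is constant, $\mathbb P_\sigma$ is an HMM. State $j$ emits the sign of $I_j$ and passes to state $i$ with probability $T_{ij}=|I_i|/(\sigma|I_j|)$ if $I_i\subset f_\sigma(I_j)$, and with probability zero otherwise.

Such slopes are dense. Otherwise the orbit of $1$ would have the same signs on an interval of slopes. Equation (7) with $u=1$ would then extend analytically to all $\sigma>1$, which is impossible as $\sigma\to\infty$.

For transcendental $\sigma$, on the other hand, $\mathbb P_\sigma$ is not an HMM with finitely many states. The words of positive probability in such a model form a regular language, whose growth rate is algebraic. For $\mathbb P_\sigma$, the growth rate is $\sigma$.

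The slope $\sigma=2$ gives a two-state model with independent signs. The golden mean $\sigma=1/r$, with $r=(\sqrt5-1)/2$, gives the four states $(-1,-r)$, $(r,1)$, $(-r,0)$, $(0,r)$ and
$$\mathbf T=\begin{pmatrix}0&0&0&r^2\\0&0&r^2&0\\1&0&0&r\\0&1&r&0\end{pmatrix}. \tag{8}$$
This walk is anti-persistent. Its sign correlation satisfies $C_S(1)=-1/\sqrt5$ and $C_S(j+2)=-rC_S(j+1)-r^2C_S(j)$.

## IV. Review of previous results

The Shimizu-Morioka system
$$\dot X=Y,\qquad \dot Y=X-\hat\lambda Y-XZ,\qquad \dot Z=-\hat\alpha Z+X^2 \tag{9}$$
is a normal form for a triple zero eigenvalue with reflection symmetry [11].

Capiński, Turaev, and Zgliczyński [12] proved with computer assistance that its saddle has a symmetric pair of homoclinic loops at $\hat\lambda=\hat\alpha^{-1}-\hat\alpha$, $\hat\alpha^{-2}=2.7243\ldots$. There the saddle index $\theta$ equals $1$ and the separatrix value $\mathcal A$ lies in $(0.625,0.627)$. The splitting $m$ of the loops and the index $\theta$ can be varied independently.

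These are the principal loops, on which $X$ keeps its sign. We take this last property from the computed orbit [11,12], since it is not part of the theorem statements in [12]. It enters only through $\int X\,dt\neq0$.

For symmetric systems close to this one, the return map on a section with coordinates $(u,w)$ satisfies [13]
$$\begin{gathered}\bar u=\left[-m+\mathcal A|u|^\theta+o(|u|^\theta)\right]\mathrm{sign}\,u,\qquad \partial_u\bar u=\mathcal A\theta|u|^{\theta-1}[1+o(1)],\\ \partial_u\bar w=O(|u|^{\theta-1}),\qquad\partial_w(\bar u,\bar w)=o(|u|^\theta).\end{gathered} \tag{10}$$
If $m$ and $1-\theta$ are small and $\mathcal Am^{\theta-1}$ stays in a compact subset of $(1,2)$, a strip $|u|\le m[1+o(1)]$ is mapped into itself and contains a Lorenz attractor [13]. The strip has a contracting invariant foliation with $C^{1+}$ holonomy. The induced map $f$ on the leaves has two branches, on which $1/f'$ is Hölder continuous [14].

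Suppose that such an $f$ is eventually expanding and that every interval has an iterate covering the whole domain. Then $f$ has a unique invariant density $\varrho$, which is mixing, positive almost everywhere, and bounded below on some interval. Every mean-zero observable $\psi$ of finite $p$-variation satisfies the invariance principle. Its limiting variance vanishes only if $\psi=\chi\circ f-\chi$ with $\varrho\chi$ bounded [15]. The same limit holds for every initial distribution with a density [16].

## V. Connecting the Ginzburg-Landau equation and Hidden Markov Models

**Theorem.** *Assume (C1)–(C3), which hold for the coefficients (5). Let $\sigma\in(\sqrt2,2]$ and $\eta>0$. Within distance $\eta$ of the given coefficients there is a nonempty open set of coefficients of Eq. (1). For each of its members there are a two-soliton profile $A_*$ and a nonempty open set $\mathcal U\subset H^1(\mathbb R)$ with the following properties.*

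*(i) Every solution starting in $\mathcal U$ stays, for all $t\ge0$, within $\eta$ in $H^1$ of a shifted and rotated profile $e^{i\varphi(t)}A_*(x-\xi(t))$.*

*(ii) Draw the initial condition from any Gaussian measure with full support in $H^1$, conditioned on $\mathcal U$. As $\Lambda\to\infty$, the process $\xi(\Lambda t)/\sqrt\Lambda$ converges in law to Brownian motion with mean zero and variance $2\mathcal Dt$. The constant $\mathcal D$ is positive and independent of the measure.*

*(iii) Almost surely, the motion consists of successive excursions with displacements $\ell(S_j+e_j)$, where $\ell>0$ is a constant, $S_j=\pm1$, and $|e_j|<\eta$. Every sign word of length at most $1/\eta$ has a limiting frequency within $\eta$ of its probability under $\mathbb P_\sigma$.*

### A. A bound state with a triple zero eigenvalue

Consider two solitons with a large separation $R$, phase difference $\Phi$, common frequency $\Omega$, and common velocity $v$. Put
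$$E=e^{-\lambda R},\qquad\delta=|E|,\qquad \nu=\mu-M(\Omega,p),\qquad T=\frac{R}{2D\lambda}.$$
The complex number $T$ measures the retardation of the tails. Appendix A shows that bound states are given by
$$\nu k_\nu=E\cos\Phi+O(\delta^{3/2}),\qquad vk_v=iE\sin\Phi+O(\delta^{3/2}). \tag{11}$$
These equations, including their remainders, respect the reflection $(v,\Phi)\to(-v,-\Phi)$.

For $v=\Phi=0$, they require $E/k_\nu$ to be real to leading order. This gives a sequence of symmetric branches $R(\Omega,p)$, spaced by about $\pi/|\omega|$, on which $\nu$ alternates in sign. We fix a branch with $R$ large and $\nu T_i/N>0$.

Let $|q|\le\delta^{1/4}$ and $M_\Omega=O(\delta R)$. Appendix A also shows that, apart from the two symmetry modes, only four eigenvalues can reach the closed right half-plane. Two belong to perturbations that are odd about the midpoint of the pair and solve $s^2+P_1s+P_0=0$. The other two belong to even perturbations and solve $s^2+Q_1s+Q_0=0$. With $\simeq$ denoting equality up to a factor that tends to $1$ as $R\to\infty$,
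$$\begin{aligned}
P_0&\simeq\frac{2\nu q}{\kappa N}+O(\delta^{3/2}),\\
P_1&\simeq\frac{M_\Omega-\nu T_i}{N}+O(\delta),\qquad Q_1\simeq\frac{M_\Omega+\nu T_i}{N}+O(\delta),\\
Q_0&\simeq-\frac{2\nu}{\kappa N}\left[\omega(M_\Omega-\nu T_i)+\frac{\nu R\,\Theta}{2|D\lambda|^2}\right]+O(\delta^2).
\end{aligned} \tag{12}$$
Where $P_0=Q_0=0$, the derivatives along the branch are
$$\partial_\Omega P_0\simeq\frac{2\nu q_\Omega}{\kappa N},\qquad \partial_\Omega Q_0\simeq-\frac{2\nu\omega M_{\Omega\Omega}}{\kappa N}. \tag{13}$$

By (C2), $(M_\Omega,q,\Theta)$ are local coordinates. The inequalities
$$|q|\le\delta^{1/4},\qquad|M_\Omega-\nu T_i|\le\delta R^{1/2},\qquad|\Theta|\le R^{-1/4}$$
define a topological cube, because $\nu T_i$ and the right-hand sides have small gradients. On this cube, $Q_1\simeq2\nu T_i/N>0$. By Eq. (12), each of $P_0,P_1,Q_0$ has opposite signs on one pair of opposite faces, taken in the order above.

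Fix $\hat\alpha,\hat\lambda>0$. For every small $\tau>0$, the Poincaré-Miranda theorem gives a point of the cube with
$$P_0=-\tau^2,\qquad P_1=\hat\lambda\tau,\qquad Q_0=\hat\alpha\tau Q_1-\hat\alpha^2\tau^2. \tag{14}$$
The last equation says that $-\hat\alpha\tau$ is an even eigenvalue.

We keep the branch fixed and let $\tau\to0$. Along a subsequence, these bound states converge to a state $A_*$, at parameters $(\Omega_*,\mu_*,p_*)$, with two odd zero eigenvalues and one even zero eigenvalue besides the symmetry modes. Its remaining spectrum is stable.

### B. Reduction to the Shimizu-Morioka system

Write $A=e^{i\varphi}(A_*+w)(x-\xi)$, with $w$ orthogonal to the two symmetry modes. The shape $w$ obeys a semilinear parabolic equation, and $\dot\xi$ is a smooth function of $w$ that is odd under reflection. Near $A_*$ there is an attracting, symmetric, three-dimensional center manifold. It has any prescribed finite smoothness, also with respect to the coefficients [17].

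The kernel of the linearized shape equation corresponds to the kernel of the linearization of Eq. (11) at fixed $\mu$ and $p$. Since $\kappa\ne0$, the odd kernel is one-dimensional and is parametrized by $\Phi$. The odd eigenvalues therefore form a Jordan block. The even kernel is tangent to the symmetric branch, so $d\mu/d\Omega=0$ along that branch at $A_*$.

At $p=p_*$, we can thus choose odd coordinates $y_1,y_2$ and an even coordinate $z$ such that
$$\dot y_1=y_2,\qquad\dot y_2=c_1y_1z+\dots,\qquad \dot z=c_0(\mu-\mu_*)+c_2y_1^2+c_3z^2+\dots. \tag{15}$$
We normalize them by $y_1=\Phi$ and $z=\Omega-\Omega_*$ on the kernel. The omitted terms are cubic, or quadratic with a factor $y_2$ or $\mu-\mu_*$.

The coefficients can be read off from the bound states. Along the symmetric branch, the product of the odd eigenvalues is $-c_1z$ and the small even eigenvalue is $2c_3z$, to first order in $z$. Also $\mu=M+\nu$, so that $\mu-\mu_*\simeq M_{\Omega\Omega}z^2/2$ to second order. Equation (13) gives
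$$c_1\simeq-\frac{2\nu q_\Omega}{\kappa N},\qquad 2c_3=-\frac{\partial_\Omega Q_0}{Q_1}\simeq\frac{\omega M_{\Omega\Omega}}{\kappa T_i},\qquad c_0\simeq-\frac{\omega}{\kappa T_i}.$$

For $\Phi\neq0$, three of the four real equations (11) determine $\nu$, $R$, and $v$. After division by $\nu\Phi$, the fourth reads $q(\Omega)=O(\delta^{1/2})$ and is even in $\Phi$. It holds at $(\Omega_*,0)$ because the odd kernel is nontrivial. Since $q_\Omega\ne0$, it defines an asymmetric branch with $\Omega-\Omega_*=O(\Phi^2)$. To lowest order in $\Phi$, this branch satisfies
$$\mu-\mu_*\simeq-\nu\Phi^2/2,\qquad v\simeq\nu\Phi/\kappa. \tag{16}$$
Setting $\dot z=0$ gives $c_2\simeq c_0\nu/2$. Since $T_i$ and $\mathrm{Im}(D\lambda)$ have opposite signs, (C3) yields
$$c_1c_2\simeq\frac{\nu^2\omega q_\Omega}{\kappa^2NT_i}<0. \tag{17}$$

Now move the origin to the bound state (14), put the linear part in companion form, measure time in units of $1/\tau$, and set
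$$y_1=\frac{\tau^{3/2}X}{\sqrt{-c_1c_2}},\qquad y_2=\frac{\tau^{5/2}Y}{\sqrt{-c_1c_2}},\qquad z=-\frac{\tau^2Z}{c_1}.$$
All nonlinear terms allowed by the symmetry, except those with coefficients $c_1$ and $c_2$, become $O(\tau)$. The vector field therefore converges to Eq. (9), with its derivatives, on bounded sets. By Eq. (16), the velocity $\dot\xi$ is a nonzero multiple of $X+o(1)$, where the error is $C^1$-small and odd.

It remains to transfer the initial distribution to the center manifold. The exponential rates on this manifold are arbitrarily small compared with the transverse contraction. Hence the projection along the strong stable fibers is $C^1$, and each nearby orbit approaches the projected orbit exponentially [17]. The two positions differ by a bounded amount.

Compose this projection with one unit of time evolution, whose smoothing makes the shape a $C^1$ function of the initial condition. The resulting map to the center manifold has rank three near that manifold. We take for $\mathcal U$ a small neighborhood of a point inside the trapping region described in Sec. IV.

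The image of the Gaussian measure under this map has a density. Indeed, its Cameron-Martin space is dense, so locally it contains three directions on which the derivative of the map is invertible. The conditional distributions along these directions have densities, and Fubini's theorem applies.

### C. Statistics of the soliton motion

Choose $(\hat\alpha,\hat\lambda)$ with $\theta$ close to $1$ and $\mathcal Am^{\theta-1}$ close to $\sigma$, from below if $\sigma=2$. Then choose $\tau$ small. From now on, $o(1)$ refers to these limits. The estimates below persist under small changes of all coefficients of Eq. (1), because such changes preserve the symmetry. The trapping region proves (i).

**The quotient map.** By Eq. (10), the stable leaves have slope $du/dw=o(m)$. After rescaling $u$ by $m[1+o(1)]$, the quotient map acts on $[-1,1]$ and equals $f_\sigma+o(1)$ uniformly. Curves with bounded $dw/du$ keep this property, and their $u$-length grows by at least $\sigma-o(1)>\sqrt2$ per return.

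We use Williams's argument [18]. Whenever such a curve is cut at $u=0$, keep the longer piece. Its length grows exponentially until it is cut in two successive returns, at which point it covers half of the interval. Two more returns cover the whole interval. Thus the results quoted in Sec. IV apply to $f$.

**The invariance principle.** Let $\psi(u,w)$ be the displacement during one return. The velocity is smooth and vanishes at the saddle, so $\psi$ is Hölder continuous on each half of the strip [14]. For the same reason, the distance traveled during one return is bounded. The orbits follow the two homoclinic loops, on which $\int X\,dt\ne0$. With a suitable orientation of $u$,
$$\psi=\ell\,[\mathrm{sign}\,u+o(1)],\qquad\ell>0. \tag{18}$$

Let $\Pi$ be the return map and $\pi$ the projection along leaves onto $w=0$. The series $\chi_0=\sum_{j\ge0}(\psi\circ\Pi^j-\psi\circ\Pi^j\circ\pi)$ is bounded, and
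$$\bar\psi=\psi+\chi_0\circ\Pi-\chi_0=\psi\circ\pi+\sum_{j\ge0}\left(\psi\circ\Pi^{j+1}\circ\pi-\psi\circ\Pi^j\circ\pi\circ\Pi\right)$$
depends only on the leaf. The terms of this sum are exponentially small in the supremum norm, while their $p$-variations grow at most exponentially for some $p$. By interpolation, $\bar\psi$ has finite $p$-variation for a larger $p$.

The invariant density is unique and therefore even, whereas $\bar\psi$ is odd. So the mean displacement vanishes, and the sums of displacements satisfy the invariance principle with some variance $\Sigma^2$ per return. The return time is $O(1+|\ln|u||)$ and has a finite mean $\bar t$. A change from returns to physical time gives the limit in (ii), with $2\mathcal D=\Sigma^2/\bar t$.

**Positivity.** Suppose that $\Sigma=0$. Then $\bar\psi=\chi\circ f-\chi$ with $\chi$ essentially bounded on an interval. An iterate of that interval covers the domain, so $\chi$ is essentially bounded everywhere. The sums of $\psi$ are then bounded by one constant for almost all orbits.

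Consider the periodic sign sequence built from the word $+(+-)^k$. As $k\to\infty$, the largest modulus of the series (7) over all shifts of this sequence tends to
$$\frac1\sigma+\frac1{\sigma(\sigma+1)},$$
which is less than $1$ because $\sigma^2>2$. For a fixed large $k$, the sequence is therefore the itinerary of a periodic orbit of $f_\sigma$ that avoids $0$ and $\pm1$.

This orbit persists for $\Pi$, and by Eq. (18) it advances by $\ell[1+o(1)]$ per period. Open sets of orbits follow it for arbitrarily many periods, which contradicts the bound. Hence $\mathcal D>0$.

**The law of the signs.** By Rokhlin's formula, the entropy of the stationary sign process of $f$ equals its Lyapunov exponent, which is at least $\ln\sigma-o(1)$. Entropy is upper semicontinuous on the full shift. Every weak limit of these processes thus has entropy at least $\ln\sigma$.

Since $f\to f_\sigma$, such a limit is carried by itineraries of $f_\sigma$, with either sign allowed at $u=0$. An ergodic component that visits $0$ has at most one free binary choice per two steps. Its entropy is at most $\tfrac12\ln2<\ln\sigma$. Every other component is an invariant measure of $f_\sigma$, and among these only $\mathbb P_\sigma$ attains the maximal entropy $\ln\sigma$.

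The limit is therefore $\mathbb P_\sigma$. The ergodic theorem and Eq. (18) give (iii). ∎

## VI. Discussion

The mechanism can be read from Eqs. (12)–(17). A phase difference makes the pair move. Near the fold, the soliton amplitudes relax slowly, which gives the phase difference inertia. Oscillations of the phase difference change the separation and the mean amplitude, and these act back on its restoring force.

The retardation is essential. It makes the damping rates $P_1$ and $Q_1$ differ, so that one can vanish while the other stays positive. It also determines the sign in Eq. (17). The resulting trajectories consist of long rests near the symmetric bound state, interrupted by jumps to the left or right, as in Ref. [3].

The theorem both supports and qualifies the finite-state picture of that work. Models such as Eq. (8) arise from the field equation without fitting, but as limits. No bound on the number of states covers the whole family, and some members are not finite HMMs at all. Even Eq. (8) lies outside the four-state class of Ref. [3], because it has complex eigenvalues while the transition matrices of that class have real ones.

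We have not proved that the exploding single solitons of Ref. [3] diffuse, and we have not derived the transition probabilities fitted there. Our solutions are soliton pairs, the parameter regions are very small, and the coefficients (5) have $\beta_r<0<\gamma_r$, with saturation supplied by the septic term.

The criterion (C1)–(C3) applies equally to $\zeta=0$, where it could be tested by computations for a single soliton. Whether it is ever satisfied in that case remains open.

## VII. Summary

We have given conditions on a single dissipative soliton under which a pair of such solitons performs deterministic Brownian motion, for open sets of coefficients and initial conditions. We verified these conditions for a cubic-quintic-septic Ginzburg-Landau equation with its full translation, reflection, and phase symmetry. The jump directions approximate an explicit family of processes, which includes a dense set of Hidden Markov Models.

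## Appendix A: Derivation of the analytical results for the soliton pair

We match solutions at the midpoint, as in the theory of multipulses [19], but keep the terms of order $\delta Rs$.

### 1. Derivation of Eq. (11)

Fix small $\varkappa>0$ and then small $s_0>0$. We measure functions by their supremum relative to the weight $e^{\alpha x+\varkappa|x|}$, including the first derivative for solutions. An exponent $k-$ means $k-O(\varkappa+s_0)$.

For $|s|\le s_0$, the solutions of $(L-s)y=0$ that decay at $-\infty$ form a two-dimensional space. We impose two linear conditions at $x=0$ that eliminate it. Then $L-s$ has a bounded inverse in the weighted norms. For $x>0$, this inverse solves an initial value problem, so the bound holds on $(-\infty,R/2]$ uniformly in $R$.

The left half of a bound state, $\tilde U=U+y$, solves
$$D\tilde U''+v\tilde U'+\left[M+\nu-i\Omega+F(|\tilde U|^2)\right]\tilde U=0,$$
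that is,
$$Ly=-\nu U-vU'-\nu y-vy'+O(|U||y|^2+|y|^3).$$
If $\nu$, $v$, and $y$ have size $O(\delta)$, the terms containing $y$ on the right have norm $O(\delta^{2-})$. The contraction principle gives $y=\nu W_\nu+vW_v+O(\delta^{2-})$.

The coefficients of $L$ approach their limits like $e^{-2\alpha x}$. At $x=R/2$, the value and slope of $\tilde U$ therefore agree with those of
$$c\left[e^{-\lambda x}+(\nu k_\nu+vk_v)e^{\lambda x}\right]$$
up to $O(\delta^{3/2-})$. The right half is $e^{i\Phi}\tilde U(R-x)$ with $v$ replaced by $-v$. Equating values and slopes gives
$$\nu k_\nu\pm vk_v=Ee^{\pm i\Phi}+O(\delta^{2-}),$$
which is Eq. (11). All nearby bound states arise in this way, since translations and phase rotations fill the two-dimensional manifold of solutions decaying at $-\infty$.

When real and imaginary parts are treated as separate unknowns, this construction and the next are analytic in the parameters. The estimates hold on complex neighborhoods of radius of order $1/R$ in $\Omega$ and $p$, and of fixed radius in $R,\Phi,s,\nu/\delta,v/\delta$. By Cauchy's inequalities, differentiating a remainder in these variables costs at most a power of $R$.

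### 2. Derivation of Eqs. (12) and (13)

Let $\tilde L$ be the linearization about a symmetric bound state. Its essential spectrum lies in $\mathrm{Re}\,s\le\mu$, and its eigenvalues with $\mathrm{Re}\,s\ge0$ are bounded uniformly in $R$.

For large $R$, none of these eigenvalues has $|s|\ge s_0$. Otherwise we could normalize the eigenfunctions in the supremum norm, center them at their maxima, and let $R\to\infty$. The limit would be a bounded nonzero solution of the eigenvalue problem for one soliton or for the zero state. This is excluded by (C1) and $\mu<0$.

For $|s|\le s_0$, we work on $(-\infty,R/2]$ with a Neumann condition (even modes, upper sign) or a Dirichlet condition (odd modes, lower sign). We take $s$ real and continue analytically afterwards. Given real amplitudes $\varphi,\xi$, we seek $w=\varphi w_s+\xi U'+y$ and real numbers $a_1,a_2$ with
$$(\tilde L-s)w+(\varphi\Gamma+a_1)U+(s\xi+a_2)U'=0.$$
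By Eq. (3), this is equivalent to
$$(\tilde L-s)y=-a_1U-a_2U'-(\tilde L-L)(\varphi w_s+\xi U').$$
Here $\tilde L-L=O(\delta^{1-})$ uniformly. As before, the terms of first order in $a_1,a_2,\nu$ give $y$ up to $O(\delta^{2-})$, and the boundary condition determines $a_1,a_2=O(\delta^{1-})$.

At $s=0$, the first-order solution is $a_1W_\nu+a_2W_v+\nu(i\varphi W_\nu+\xi W_\nu')$ modulo the kernel of $L$. The last term follows because $i\tilde U$ and $\tilde U'$ solve $\tilde Lw=0$. For small $s$, the growing part of $y$ is thus
$$c\left[a_1k_\nu+a_2k_v+\nu k_\nu(i\varphi+\lambda\xi)+O(\delta s)\right]e^{\lambda(s)x},\qquad\lambda(s)=\sqrt{\lambda^2+s/D}.$$

The decaying part $\varphi w_s+\xi U'$ contains $s\varphi\,\partial_\Omega U$, and $\partial_\Omega\lambda=(i-M_\Omega)/(2D\lambda)$. At $x=R/2$, this term and the exponent $\lambda(s)$ each contribute a factor $1-sT/2$ to the coefficient of $i\varphi$. The boundary condition becomes
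$$a_1k_\nu+a_2k_v+\nu k_\nu(i\varphi+\lambda\xi)=\pm E\left[i\varphi(1-sT)-\lambda\xi\right]+\mathcal R. \tag{A1}$$
For $M_\Omega=O(\delta R)$, the remainder is linear in $(\varphi,\xi)$ and has the form
$$\mathcal R=\varphi\left[O(\delta^{3/2})+sO(\delta)+s^2O(\delta^{3/4})\right]+\xi\left[O(\delta^{3/2})+sO(\delta^{3/4})\right].$$

The function $w$ is an eigenfunction exactly when $a_1=-\varphi\Gamma$ and $a_2=-s\xi$. Using $E/k_\nu=\nu+O(\delta^{3/2})$, we obtain, with remainders of the same form,
$$\begin{aligned}
\text{odd:}\quad&\varphi\,[\Gamma-2i\nu+i\nu sT]+\xi\,(q+i\kappa)s=\mathcal R,\\
\text{even:}\quad&\varphi\,[\Gamma-i\nu sT]+\xi\,[(q+i\kappa)s-2\nu\lambda]=\mathcal R.
\end{aligned} \tag{A2}$$
Each line is a real $2\times2$ system. This is a Lyapunov-Schmidt reduction, so the zeros of its determinant are the eigenvalues with their algebraic multiplicities.

A change of basis $I+O(\delta)$, which preserves the form of $\mathcal R$, makes the exact symmetry modes basis vectors. The $\xi$ column of the odd system and the $\varphi$ column of the even system then vanish at $s=0$. We divide these columns by $s$. The remaining determinants $e_\mp(s)$ converge to $\kappa Ns^2+O(s^3)$ as $R\to\infty$, and
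$$\begin{aligned}
e_-(0)&=2\nu q+O(\delta^{3/2}),\\
e_+(0)&=-2\nu\left[\omega(M_\Omega+\nu T_i)+\nu\alpha T_r\right]+O(\delta^2),\\
\partial_se_\mp(0)&=\kappa(M_\Omega\mp\nu T_i)+O(\delta).
\end{aligned}$$

By Rouché's theorem, each determinant is a monic quadratic polynomial times a nonvanishing function whose value at $0$ tends to $\kappa N$. Together with the identity $\alpha T_r+2\omega T_i=R\,\Theta/(2|D\lambda|^2)$, this gives Eq. (12). Differentiating $e_\mp(0)$ with respect to $\Omega$ gives Eq. (13), since all other contributions are $o(\delta)$.

## Appendix B: Determination of the parameters

For the coefficients (5), write $F=iJ+\varepsilon G$ with
$$J=\frac{d(nB)}{dn},\qquad B=n+g(n^3-Kn^2),\qquad G=\left(b-\tfrac32\right)n+\tfrac{15}4n^2-\tfrac{35}{16}n^3.$$
At $\varepsilon=0$, the soliton is the positive even solution of $\rho'^2=\rho^2[\Omega-B(\rho^2)]$. We set $n=\rho^2$, $L_-=\partial_x^2-\Omega+J$, and $L_+=L_-+2nJ_n$. For a function $\phi(n)$, let $\langle\phi\rangle=\int\phi(\rho^2)\,dx$, and let $\langle\phi\rangle_\Omega$ be its derivative with $\phi$ held fixed. At $g=0$, $\Omega=1$,
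$$\langle n^k\rangle=2,\ \tfrac43,\ \tfrac{16}{15},\ \tfrac{32}{35},\ \tfrac{256}{315}\quad(k=1,\dots,5),\qquad\langle n^{k+1}\rangle_\Omega=k\langle n^k\rangle. \tag{B1}$$

**The soliton.** The kernels of $L_-$ and $L_+$ are spanned by $\rho$ and $\rho'$. The soliton therefore continues analytically as $U=\rho+i\varepsilon V+O(\varepsilon^2)$, with $M=\varepsilon M_1+O(\varepsilon^2)$. Here
$$L_-V=-h\rho,\qquad h(n)=d\,(J-\Omega)-M_1-G,\qquad\langle nh\rangle=0. \tag{B2}$$
The last equation is the solvability condition. At $g=0$, it gives
$$M_1=\Omega(1-\Omega)^2+(d-2b)\,\Omega/3.$$
Equations (2) and (4) give, up to $O(\varepsilon^2)$,
$$\alpha^2=\Omega,\qquad 2\alpha\omega=\varepsilon(d\,\Omega+M_1),\qquad\Theta=-\tfrac\varepsilon2(d\,\Omega+3M_1). \tag{B3}$$
At $\varepsilon=0$, multiplying the real part of Eq. (3) by $\rho$ and integrating gives $N=\langle n\rangle_\Omega/(2\langle n\rangle)$. This is close to $1/4$ for $\Omega$ near $1$ and small $g$.

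**The ratio $k_v/k_\nu$.** Put $\mathcal Q(n)=(\mu-i\Omega+F)/D=J-\Omega+i\varepsilon h+O(\varepsilon^2)$. With respect to the pairing $\mathrm{Re}\int\chi w\,dx$, the transpose of $D^{-1}L$ is
$$\chi\mapsto\chi''+(n\mathcal Q)_n\,\chi+\overline{\mathcal Q_nU^2\chi}.$$
We expand its even and odd null vectors to first order as $\chi_e=i\rho+\varepsilon(Z_e+V)$ and $\chi_o=\rho'+i\varepsilon(Z_o-V')$. Using Eq. (B2) and its $x$ derivative, we find
$$L_+Z_e=2(nh)_n\,\rho,\qquad L_-Z_o=-2(nh)_n\,\rho'.$$
Multiplying by $\rho'$ and $\rho$, respectively, and integrating from infinity gives
$$(Z_e/\rho')'=h\rho^2/\rho'^2,\qquad(Z_o/\rho)'=-h. \tag{B4}$$

Let $r_\infty=\lim_{x\to\infty}\chi_e/\chi_o$ and $\Delta=\arg(ir_\infty)$. Define
$$I_e=\mathrm{Re}\int\frac{\chi_eU}{D}\,dx=\langle n\rangle+O(\varepsilon),\qquad I_o=\mathrm{Re}\int\frac{\chi_oU'}{D}\,dx=\varepsilon d\int\rho'^2dx+O(\varepsilon^2).$$
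In the last expansion, we used $\int\rho'Z_o\,dx=\langle nh\rangle/2=0$.

For $\chi\sim\chi^\infty e^{-\lambda x}$ and $W\sim cke^{\lambda x}$, Green's identity reads $\mathrm{Re}\int\chi D^{-1}LW\,dx=2\,\mathrm{Re}(\lambda\chi^\infty ck)$. For $W_\nu$, the left side equals $-I_e$ with $\chi_e$ and vanishes with $\chi_o$. For $W_v$, it vanishes with $\chi_e$ and equals $-I_o$ with $\chi_o$. Hence $k_\nu\neq0$ and
$$q+i\kappa=-\frac{I_o}{I_e}\,\overline{r_\infty}=-\frac{I_o|r_\infty|}{I_e}(\sin\Delta+i\cos\Delta). \tag{B5}$$

Write $\Delta=\varepsilon\Delta_1+O(\varepsilon^2)$. As $x\to\infty$, we have $\rho'/\rho\to-\sqrt\Omega$ and $(V/\rho)'\to-(d\,\Omega+M_1)/(2\sqrt\Omega)$. The expansions of $\chi_e$ and $\chi_o$ then give
$$\Delta_1=\frac{d\,\Omega+M_1}{2\Omega}+\frac1{\sqrt\Omega}\lim_{x\to\infty}\left(\frac{\Omega Z_e}{\rho'}+\frac{Z_o}{\rho}\right).$$
By Eq. (B4), the expression in parentheses is an odd primitive of $hB\rho^2/\rho'^2$. Since $L_+\partial_\Omega\rho=\rho$, an odd primitive of $\rho^2/\rho'^2$ is $2\partial_\Omega\rho/\rho'$. Integration by parts shows that the limit is $-\langle hB\rangle_\Omega$.

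Differentiating the solvability condition gives $\langle nh\rangle_\Omega=(d+\partial_\Omega M_1)\langle n\rangle$. Therefore
$$\Delta_1=\frac{d\,\Omega+M_1}{2\Omega}-\frac{(d+\partial_\Omega M_1)\langle n\rangle+g\langle(n^3-Kn^2)h\rangle_\Omega}{\sqrt\Omega}. \tag{B6}$$

**Conditions (C2) and (C3).** At $g=0$ and $(\Omega,b,d)=(1,0,0)$, the quantities $(M_1,\partial_\Omega M_1,d)$ are local coordinates. There $\partial_\Omega M_1$, $d\,\Omega+3M_1$, and $\Delta_1$ all vanish, and their differentials are independent. At the same point, Eq. (B1) gives
$$\langle n^2h\rangle_\Omega=4-12+8=0,\qquad\langle n^3h\rangle_\Omega=\tfrac{24}5-\tfrac{96}7+\tfrac{80}9=-\tfrac8{315}.$$
After imposing $\partial_\Omega M_1=0$ and $M_1=-d\,\Omega/3$, Eq. (B6) becomes
$$\Delta_1=-\tfrac53d+\tfrac8{315}g+O(d^2+g^2).$$
It vanishes at $d=8g/525+O(g^2)>0$.

For fixed small $g$, the implicit function theorem continues this point to an exact, nondegenerate solution of $M_\Omega=\Delta=\Theta=0$ for small $\varepsilon>0$. There $D_r>0$, $\mu<0$, and $I_o>0$. By Eq. (B5), $q=0$ and $\kappa\ne0$. Also $\partial_\Omega^2M_1=2+O(g)$, so (C2) holds.

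Next, $\partial_\Omega\Delta_1=-4+O(g)$ implies $q_\Omega>0$. Equation (B3) gives $\omega>0$, and $\mathrm{Im}(D\lambda)$ is close to $1$. Since $N>0$, (C3) holds.

**Condition (C1).** For the cubic Schrödinger soliton, the Evans function has a fourfold zero at $s=0$ and simple zeros, in the local square-root variable, at the edges $s=\pm i\Omega$. It has no other zeros in the closed right half-plane. Under small perturbations, including dissipative ones with $D_r\ge0$, it varies continuously and no zeros enter from infinity. A defocusing quintic term moves the edge zeros onto the unphysical sheet at first order [20].

For large $K$, this shift outweighs the one caused by the septic term. So for small $g>0$, and then small $\varepsilon$, only the four eigenvalues near $0$ need to be examined.

The two even ones form a Jordan block at $0$, because $M_\Omega=0$ and $N\ne0$. Since $I_e\ne0$, $U$ is not in the range of $L$.

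One odd eigenvalue is $0$. For the other, the eigenfunction is $U'-\tfrac i2sx\rho+O(\varepsilon s+s^2)$. Pairing the eigenvalue equation with $\chi_o/D$ gives $I_o+s\langle n\rangle/4+O(\varepsilon s+s^2)=0$, so
$$s=-\frac{4\varepsilon d\int\rho'^2dx}{\langle n\rangle}+O(\varepsilon^2)<0.$$
This establishes (C1).
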